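# Existence and exchange instability of multi-gap discrete vector solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every one-dimensional periodic Kerr array supports vector solitons with any number of components in different gaps. The component powers are arbitrary, provided their sum is below the width of the narrowest gap used. Up to half of this power the solitons have no symmetry-breaking instability. For binary arrays we find an *inter-band exchange instability* that persists at arbitrarily low power, where envelope theory predicts stability, and we derive its exact threshold. We also exhibit arrays with *identical linear dispersion* such that one has this instability, while in the other the solitons are spectrally stable at every power ratio.

---

Light in a waveguide array, like a condensate in an optical lattice, propagates only within transmission bands. Nonlinearity can trap it in the gaps between them. When several mutually incoherent waves share one self-induced waveguide, each may occupy a different gap, and together they form a *multi-gap vector soliton*.

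Such states were predicted by Sukhorukov and Kivshar [1] and by Cohen *et al.* [2]. Reference [1] computed two-gap solitons in a binary array and showed that the geometry of the array controls the inter-band nonlinear coefficients at fixed dispersion. It also noted that the coupled envelope equations predict stability at low power but omit inter-band resonances. Later studies of multi-gap states have relied on numerical or approximate methods [3,4], and resonant instabilities of scalar gap solitons have been analyzed asymptotically [5].

Rigorous results are more limited. Scalar gap solitons exist at prescribed propagation constant [6] and, in continuous models, at small prescribed power [7]. Variational theory for periodic systems gives a nonzero solution, but does not ensure that every component is present [8]. Stability is understood perturbatively near the limit of uncoupled waveguides [9], and within the envelope equations themselves [10]. In this Letter we construct multi-gap solitons without perturbation theory and analyze their stability in the full lattice. To our knowledge, the four results (I)–(IV) below are new. They show that geometry can reverse the stability of these solitons without changing the linear spectrum.

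We describe $M\ge2$ beams by

$$
i\frac{d\psi_m}{dz}+H\psi_m+\Big(\sum_{j}|\psi_j|^2\Big)\psi_m=0, \tag{1}
$$

where $(H\psi)(n)=\kappa_n\psi(n+1)+\kappa_{n-1}\psi(n-1)+\rho_n\psi(n)$. The couplings $\kappa_n>0$ and real detunings $\rho_n$ have an arbitrary common period. Unmarked norms are $\ell^2$ or $L^2$ norms, a sequence also denotes multiplication by it, and $c,C$ are positive constants.

*Linear* waves occupy the spectrum $\sigma(H)$. Choose distinct gaps $(a_m,b_m)$, where $a_m$ is the top of a band, and let $g$ be their smallest width. The total-internal-reflection gap, with $b_m=\infty$, is allowed. Near $a_m$ the band has the form $a_m-d_mk^2+O(k^4)$ with $d_m>0$, where $k$ is the Bloch number measured from the edge. The edge Bloch wave $e_m$ is real [11]. A soliton has the form $\psi_m=u_me^{i\beta_mz}$, with powers $P_m=\|u_m\|^2$ and total power $P=\sum_mP_m$. Our first result is the following.

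*(I) For any $P_1,\dots,P_M>0$ with $P<g$, Eq. (1) has a real, exponentially localized soliton with these powers and with $a_m<\beta_m\le a_m+P$ for every $m$.*

We prove this by optimizing the induced waveguide. The link between optimal potentials and nonlinear modes goes back to Keller, and it has been used for a single gap of the Dirac operator [12].

Fix $h\in(P,g)$ and consider potentials $V\in\ell^2$ with $0\le V\le h$, writing $v=\max V$. Let $\lambda_m(V)$ be the highest point of $\sigma(H+V)$ below $b_m$. Then $a_m\le\lambda_m\le a_m+v$. If $\lambda_m>a_m$, it is a simple isolated eigenvalue with a real, normalized, exponentially decaying eigenvector $\phi_m$. We need three properties.

First, $\lambda_m$ is continuous and nondecreasing in $V$. Indeed, for $E\in(a_m+h,b_m)$ the resolvent $R=(E-H-V)^{-1}$ exists for all admissible $V$. It satisfies $\delta R=R\,\delta V R$, and the top of its spectrum is $1/(E-\lambda_m)$.

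Second, for $\beta\in(a_m,b_m)$,

$$
\max\sigma\big(V^{1/2}(\beta-H)^{-1}V^{1/2}\big)\ge1\quad\Longrightarrow\quad\lambda_m(V)\ge\beta. \tag{2}
$$

This is the Birman–Schwinger principle. An eigenvalue $\mu\ge1$ of this compact operator makes $\beta$ an eigenvalue of $H+V/\mu$, and monotonicity applies.

Third, every normalized $\psi$ composed of Bloch waves below the gap gives

$$
\lambda_m(V)\ge\langle\psi,H\psi\rangle+(1-v/g)\langle\psi,V\psi\rangle. \tag{3}
$$

To see this, call the right-hand side $\beta$. We may assume $a_m<\beta\le a_m+v$. The bands below the gap contribute to the operator in (2) a nonnegative part of norm at least $\langle\psi,V\psi\rangle/\langle\psi,(\beta-H)\psi\rangle=g/(g-v)$. The other bands contribute a part of norm at most $v/(g-v)$, so (2) applies.

We now maximize

$$
F(V)=\sum_mP_m[\lambda_m(V)-a_m]-\tfrac12\|V\|^2. \tag{4}
$$

Take a normalized packet $\psi$ of Bloch waves of equal amplitude with $|k|\le k_0\ll1$, from the band below $a_m$. It has $\langle\psi,(a_m-H)\psi\rangle=O(k_0^2)$ and $\max|\psi|^2=O(k_0)$. Also $|\psi(n)|^2\ge ck_0$ within a distance $c/k_0$ of its center wherever $e_m(n)\ne0$. Choosing $V=P_m|\psi|^2$ in (3) gives $F\ge ck_0-Ck_0^2$, so $\sup F>0$. Keeping $V$ fixed and letting $k_0\to0$ gives

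$$
Ve_m\not\equiv0\quad\Longrightarrow\quad\lambda_m(V)>a_m. \tag{5}
$$

A maximizing sequence is bounded in $\ell^2$. Along a subsequence, $\lambda_m\to\beta_m\le a_m+h$. For each $m$ with $\beta_m>a_m$, the inequality

$$
\operatorname{dist}(\lambda_m,\sigma(H))\le\|V\phi_m\|\le\|V\|\,\|\phi_m\|_\infty
$$

provides sites $n_m$ with $|\phi_m(n_m)|\ge c$. Pass to a subsequence along which these sites form clusters of bounded size that recede from one another. Recenter on each cluster by whole periods and take pointwise limits $V^{(1)},V^{(2)},\dots$ of the potentials. Then $\sum_i\|V^{(i)}\|^2\le\liminf\|V\|^2$. Each such $\beta_m$ is an eigenvalue of some $H+V^{(i)}$, because the recentered $\phi_m$ has a nonzero limit.

The *pointwise maximum* $V=\max_iV^{(i)}$ has $\lambda_m(V)\ge\beta_m$ for all $m$ by monotonicity, and $\|V\|^2\le\sum_i\|V^{(i)}\|^2$. It is therefore a maximizer.

Any maximizer guides a mode in *every* chosen gap. Since $F>0$, some $\lambda_j$ exceeds $a_j$. Wherever $\phi_j(n)\ne0$ we have $V(n)>0$, since otherwise raising $V(n)$ would increase $F$. By (5) it suffices to show that $\phi_je_m\not\equiv0$. Neither factor vanishes on two adjacent sites, so a zero product would force $\phi_j$ to vanish on every second site. At those sites $\kappa_n\phi_j(n+1)=-\kappa_{n-1}\phi_j(n-1)$. This periodic first-order recurrence has no nonzero solution decaying in both directions.

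All $\lambda_m$ are thus analytic near the maximizer, and

$$
\partial F/\partial V(n)=\sum_mP_m\phi_m(n)^2-V(n).
$$

This derivative is negative at $V(n)=h$ and nonnegative at $V(n)=0$, so at a maximum it vanishes at every site. Hence $V=\sum_mu_m^2\le P$ with $u_m=\sqrt{P_m}\,\phi_m$, which proves (I). We call the solitons given by maximizers of $F$ *fundamental*.

To study stability, we perturb $u_m$ by $w_m^+e^{-i\omega z}+\overline{w_m^-}\,e^{i\bar\omega z}$. With $L_m=\beta_m-H-V$, linearization gives

$$
(L_m\mp\omega)w_m^\pm=u_mf,\qquad f=\sum_ju_j(w_j^++w_j^-).
$$

This is a compact perturbation of a self-adjoint problem, so its non-real spectrum consists of eigenvalues. The soliton is *spectrally stable* if there are none. A non-real $\omega$ is an eigenvalue exactly when

$$
f=X(\omega)f,\qquad X(\omega)=\sum_mu_m\big[(L_m-\omega)^{-1}+(L_m+\omega)^{-1}\big]u_m \tag{6}
$$

has a solution with $\|f\|=1$. Let $\nu$ be the sum over $m$ of the spectral measures of $L_m$ in the vectors $u_mf$. Its mass is $\langle f,Vf\rangle\le v\le P$, and (6) implies

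$$
\int\frac{2t\,d\nu(t)}{t^2-\omega^2}=1. \tag{7}
$$

The symmetry-breaking instabilities found in Ref. [1] are non-oscillatory, that is, $\omega$ is imaginary. These can be excluded in any array.

*(II) A fundamental soliton with $P\le g/2$ has no nonzero imaginary eigenvalue $\omega$.*

By second-order perturbation theory, the condition $F''\le0$ reads $\int_{t\ne0}2\,d\nu/t\le1$. It holds first for real $f$ finitely supported where $V>0$. It extends to all $f$, because the form is real and bounded and does not involve sites where $V=0$.

If $\omega=i\tau\ne0$, subtracting (7) gives $\int_{t\neq0} d\nu/[t(t^2+\tau^2)]\le0$. Therefore

$$
1\le\int_{t\ne0}\frac{2(t^2-P^2)}{t(t^2+\tau^2)}\,d\nu .
$$

Since $b_m-\beta_m\ge P$, the measure vanishes on $(-P,0)$, and only $t>P$ contributes positively. There the integrand is at most $4/(3\sqrt3P)<1/P$. This contradicts the bound on the mass of $\nu$ and proves (II).

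Oscillatory instabilities depend on the geometry. We now take the *binary superlattice* of Ref. [1], with detunings $\rho\ge0$ and $-\rho$ on sublattices A and B and alternating couplings $\kappa,\kappa^{-1}$. Its bands are $\pm\beta(K)$, where

$$
\beta(K)^2=\beta_-^2+2+2\cos K,\qquad\beta_-^2=\rho^2+(\kappa-\kappa^{-1})^2>0 .
$$

Put $\beta_+^2=\beta_-^2+4$. At fixed $\beta_-$ all arrays have the same dispersion, from the *dimerized* array ($\rho=0$) to the *detuned* array ($\kappa=1$, $\rho=\beta_-$).

We take $M=2$, $a_1=\beta_+$ and $a_2=-\beta_-$, so that $g=2\beta_-$, $d_1=1/(2\beta_+)$ and $d_2=1/(2\beta_-)$. Normalized Bloch waves of the upper and lower bands have weight $[1+\rho/\beta(K)]/2$ on A and B, respectively. The coefficients $\gamma_{mj}=\sum_{\rm cell}e_m^2e_j^2$ are

$$
\gamma_{11}=\frac12+\frac{\rho^2}{2\beta_+^2},\qquad\gamma_{22}=\frac12+\frac{\rho^2}{2\beta_-^2},\qquad\gamma_{12}=\frac12-\frac{\rho^2}{2\beta_+\beta_-}.
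$$

From now on $j$ labels the stronger component and $l$ the weaker one. Set $r=\gamma_{12}/\gamma_{jj}$, and define $s,s'>0$ and $\Lambda$ by

$$
s(s+1)=\frac{2rd_j}{d_l},\qquad s'(s'+1)=\frac{4rd_j}{d_l},\qquad\Lambda=\frac{2r(s+s')}{1+s+s'}. \tag{8}
$$

*(III) Fix the array and $j$. Let $p=P_l/P>0$ be sufficiently small, and then let $P$ be sufficiently small. If $\Lambda>1$, every fundamental soliton has an oscillatory instability with growth rate at least $cP_1P_2$. If $\Lambda<1$ and the gap is wider than the bands ($\beta_+<3\beta_-$), every fundamental soliton is spectrally stable.*

We begin with an amplitude bound. The eigenvalue equation gives $\|(H-a_m)\phi_m\|\le v$, and both bands satisfy $|\pm\beta(K)-a_m|\ge2k^2/(\pi^2\beta_+)$. The Fourier transform of $\phi_m$ therefore obeys $\|k^2\hat\phi_m\|\le C\beta_+v$. By interpolation, $\|\phi_m\|_\infty^2\le C(\beta_+v)^{1/2}$. Since $v\le\sum_mP_m\|\phi_m\|_\infty^2$,

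$$
v\le\min(P,\,C\beta_+P^2), \tag{9}
$$

with an absolute constant $C$.

Next let $P\to0$ at fixed $p_m=P_m/P$. In this limit we let $n$ label unit cells and write

$$
u_m(n)=P\,e_m(n)\,U_m^P(Pn)+\tilde u_m(n).
$$

Here $\tilde u_m\perp e_m$ in each cell, and the Fourier transform of the real function $U_m^P$ is supported in $[-\pi/P,\pi/P]$. By (9), both $k^2\hat u_m$ and the part of $u_m$ in the other band have norm $O(P^{5/2})$. Bloch vectors are smooth in $k$, so $\|\tilde u_m\|=O(P^{3/2})$, $U^P_m$ is bounded in $H^2$, and $\|U_m^P\|^2\to p_m$. Consequently

$$
F(V)=\sum_m\langle u_m,(H-a_m)u_m\rangle+\tfrac12\|V\|^2=P^3[\mathcal E(U^P)+o(1)],
$$

$$
\mathcal E(U)=\int\Big(\tfrac12\sum_{m,m'}\gamma_{mm'}U_m^2U_{m'}^2-\sum_md_mU_m'^2\Big)dx .
$$

Conversely, take any band-limited $U$ with $\|U_m\|^2=p_m$ and form Bloch packets $\psi_m$ with these envelopes and powers $P_m$. By (3), $F(\sum_m|\psi_m|^2)\ge P^3[\mathcal E(U)-o(1)]$. Thus $U^P$, once normalized, is a maximizing sequence for $\mathcal E$.

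For positive coefficients and fixed positive masses, every such sequence is precompact in $H^1\times H^1$ up to translation (Theorem 1.1 of Gou and Jeanjean [10], after rescaling the amplitudes). Along a subsequence, $U^P$ therefore converges to a maximizer $U$, whose components may be taken positive. Moreover $(\beta_m-a_m)/P^2\to\delta_m$, where $\mathcal L_mU_m=0$ and

$$
\mathcal L_m=-d_m\partial_x^2+\delta_m-\sum_{m'}\gamma_{mm'}U_{m'}^2 .
$$

The resolvents converge as well. Define $(J_m\Phi)(n)=P^{-1/2}e_m(n)\int_{Pn}^{Pn+P}\Phi\,dx$. Then

$$
\big\|P^2(L_m+P^2\eta)^{-1}-J_m(\mathcal L_m+\eta)^{-1}J_m^*\big\|\to0 \tag{10}
$$

locally uniformly for $-\eta\notin\sigma(\mathcal L_m)$. Without the potentials, the two Bloch symbols agree up to $o(1)$ for $|k|\le\sqrt P$, and both are $O(P)$ elsewhere. The resolvent identity restores the potentials, since $P^{-2}V(n)-\sum_m e_m^2U_m^2(Pn)\to0$ uniformly and $J_m^*J_m\to1$ in norm from $H^1$ to $L^2$.

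We apply (10) at $\omega=\beta_j-\beta_l+P^2\eta$. There $L_j-\omega=L_l-P^2\eta$ and $L_l+\omega=L_j+P^2\eta$. The other two terms of $X$ are $O(P^2)$, because $2a_1-a_2$ and $2a_2-a_1$ lie outside $\sigma(H)$. Hence $\|X(\omega)-JY(\eta)J^*\|\to0$, where $J$ is built from $e_1e_2/\sqrt{\gamma_{12}}$ and

$$
\begin{gathered}
Y=\mathcal A+p\,\mathcal B,\qquad
\mathcal A(\eta)=\gamma_{12}U_j(\mathcal L_l-\eta)^{-1}U_j,\\
\mathcal B(\eta)=\gamma_{12}\Phi(\mathcal L_j+\eta)^{-1}\Phi,\qquad\Phi=U_l/\sqrt p .
\end{gathered}\tag{11}
$$

Isolated points at which an analytic family of compact operators has eigenvalue 1 persist under locally uniform norm perturbations [13]. Any non-real $\eta$ with $1\in\sigma(Y(\eta))$ therefore gives an instability of the lattice soliton for small $P$.

Equation (11) describes *inter-band exchange*: one component scatters from the upper band to the lower while the other does the reverse. It is a lattice counterpart of cross-polarization scattering in fibers [14]. Both components obey the same dispersion law, so the process is always phase matched. It is as strong as cross-phase modulation, yet it is absent from equations that keep one envelope per component.

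Now let $p\to0$. Then $U_j$ is a maximizing sequence for the scalar problem. Up to translation it converges in $H^1$ to $U_0\operatorname{sech}\alpha x$ [15], with $\gamma_{jj}U_0^2=2d_j\alpha^2$. Measuring $x$ in units of $1/\alpha$, we obtain

$$
\mathcal L_j\to d_j\alpha^2(-\partial_x^2+1-2\operatorname{sech}^2x),\qquad
\mathcal L_l\to d_l\alpha^2\big(-\partial_x^2+s^2-s(s+1)\operatorname{sech}^2x\big).
$$

The ground state $\Phi$ tends to a multiple of $\operatorname{sech}^sx$. At $p=0$, the top eigenvalue of $\mathcal A(\eta)$ reaches 1 at the lowest eigenvalue of $\mathcal L_l-\gamma_{12}U_j^2$, namely

$$
\eta_0=-d_l\alpha^2(s'^2-s^2)=-d_j\alpha^2\Lambda .
$$

Here we used $(s'-s)(1+s+s')=s(s+1)$. This top eigenvalue is simple, with eigenfunction $f_0\propto\operatorname{sech}^{1+s'}x$.

If $\Lambda>1$, then $-\eta_0$ lies in the continuous spectrum of $\mathcal L_j$, and we use a golden-rule argument of the kind developed in Refs. [16]. The profiles and potentials decay exponentially, uniformly for small $p$, by the comparison principle. The Wronskian of the Jost solutions has no zeros at real nonzero wave number. Hence $\mathcal B$ continues analytically from $\operatorname{Im}\eta>0$ to a fixed disk around $\eta_0$, and converges there as $p\to0$.

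Let $\eta_*\to\eta_0$ be the real point at which the top eigenvalue of $\mathcal A$ equals 1. First-order perturbation theory shows that the continued $Y$ has eigenvalue 1 at

$$
\eta=\eta_*-p\,\frac{\langle f_0,\mathcal B(\eta_0+i0)f_0\rangle}{\langle f_0,\mathcal A'(\eta_0)f_0\rangle}+o(p),
$$

where the quotient is evaluated at $p=0$. The denominator is positive. The numerator has negative imaginary part unless $\Phi f_0\propto\operatorname{sech}^qx$, with $q=1+s+s'$, is orthogonal to the scattering states $(\tanh x-ik)e^{ikx}$ at $k^2=\Lambda-1$. But

$$
\int\operatorname{sech}^qx\,(\tanh x-ik)e^{ikx}dx=-ik\,\frac{q-1}{q}\,\frac{2^{q-1}}{\Gamma(q)}\Big|\Gamma\Big(\frac{q+ik}{2}\Big)\Big|^2\ne0 .
$$

Thus $\operatorname{Im}\eta\ge cp$. The root lies in the upper half-plane, where no continuation is involved, so $\operatorname{Im}\omega\ge cpP^2$. The argument applies to every convergent subsequence, which proves the first half of (III).

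For the stability statements we use the sign structure of (7), a form of Krein signature. The spectrum of $H+V$ lies in $[-\beta_+,\beta_2]\cup[\beta_-,\beta_1]$. So $\nu$ consists of an *inner* part, with $0\le t\le\beta_+-\beta_-+P$, and an *outer* part, with $|t|\ge2\beta_--P$. These ranges are disjoint in all cases below.

Let $\Omega=\beta_1-\beta_2$. The outer part has $t\ge\Omega$ or $-\Omega\le t<0$. Its atoms at $\Omega$ and $-\Omega$ are $P_1$ and $P_2$ times the same number $|\langle\phi_1\phi_2,f\rangle|^2$. The stronger component therefore determines the sign of their joint contribution to (7).

Let $\Sigma$ be the image of the signed measure $2t\,d\nu$ under $y=t^2$. Let $\Delta$ be the distance from $\beta_j$ to the next lower point of $\sigma(H+V)$. Put

$$
(y_-,y_+)=\big((\Omega-\Delta)^2,\Omega^2\big)\ \text{ if }j=1,\qquad(y_-,y_+)=\big(\Omega^2,(\Omega+\Delta)^2\big)\ \text{ if }j=2 .
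$$

The inner part of $\Sigma$ is nonnegative. The outer part is nonpositive for $y\le y_-$, zero on $(y_-,y_+)$, and nonnegative for $y\ge y_+$. By (II), an instability has non-real $\zeta=\omega^2$. The imaginary and real parts of (7) then give, for every real $y_0$,

$$
\int\frac{d\Sigma}{|y-\zeta|^2}=0,\qquad\int\frac{(y-y_0)\,d\Sigma}{|y-\zeta|^2}=1. \tag{12}
$$

Suppose $\Lambda<1$ and $\beta_+<3\beta_-$, and fix a real $\eta\in(-d_j\alpha^2,\eta_0)$. For small $p$, the top of the spectrum of $Y(\eta)$ is below 1, and the only spectrum of $\mathcal L_j$ in $[0,|\eta|]$ is its simple eigenvalue 0. Put $\omega_0=\beta_j-\beta_l+P^2\eta$. By (10), for small $P$ we have $X(\omega_0)\le1-c$ and $\Delta>P^2|\eta|$, so $\omega_0^2\in(y_-,y_+)$.

Assume there is an instability. Taking $y_0$ between the inner and outer parts in (12) shows that $\zeta$ lies within $O(\sqrt v)$ of the outer part. It is therefore bounded, and bounded away from the inner part. Taking instead $y_0=\omega_0^2$ and expanding $|y-\zeta|^2$ about $y_0$, we find from (12) that

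$$
\langle f,X(\omega_0)f\rangle=\int\frac{d\Sigma}{y-y_0}=1+|y_0-\zeta|^2\int\frac{d\Sigma}{(y-y_0)|y-\zeta|^2}\ge1-O(v),
$$

because the outer contribution to the last integral is nonnegative. This contradicts $X(\omega_0)\le1-c$ and completes the proof of (III).

The criterion separates the two ends of *every* family of arrays with equal dispersion. For the dimerized array with $j=2$ we have $r=1$ and $s(s+1)=2\beta_+/\beta_->2$, so $s>1$ and $\Lambda>1$.

For the detuned array put $t=\beta_-/\beta_+$. If $j=2$, then $r=(1-t)/2<1/2$. If $j=1$, then $r=(1-t)/(1+t^2)<1$ and $s(s+1)=2rt\le1/2$, which gives $s+s'\le(\sqrt3+\sqrt5-2)/2<1$. In both cases $\Lambda<1$. In particular, the array simulated in Ref. [1], with $\rho=0.75$ and $\kappa=1$, satisfies $\beta_+<3\beta_-$ and falls on the stable side of (III).

For strongly detuned arrays, neither the power nor the power ratio needs to be small.

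*(IV) For each $\theta\in(0,1)$ there is a $\rho_0$ such that, if $\kappa=1$ and $\rho\ge\rho_0$, every fundamental two-gap soliton with $P\le\theta\rho$ is spectrally stable, whatever the ratio $P_1/P_2$.*

The bands have width about $2/\rho$, so this covers the whole crossover from broad solitons ($P\ll1/\rho$) to strongly discrete ones ($P\gg1/\rho$). We show that an instability requires a small level spacing $\Delta$, which is incompatible with maximality of $F$. All constants below depend only on $\theta$.

The hopping part of $H$ has norm 2, and the diagonal entries of $H+V$ on A and on B are separated by at least $\rho$. For every $0\le V\le P$, the Riesz projections $\Pi_\pm$ onto the upper and lower spectral groups therefore satisfy

$$
\|\Pi_+-1_A\|=\|\Pi_--1_B\|\le C/\rho. \tag{13}
$$

The stationary equations give $|u_1|\le2\sqrt v/\rho$ on B and $|u_2|\le2\sqrt v/\rho$ on A. Hence the outer mass of $\nu$ obeys

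$$
\nu_{\rm out}=\|\Pi_-u_1f\|^2+\|\Pi_+u_2f\|^2\le Cv/\rho^2 .
$$

For large $\rho$ the inner part has $t<\rho$, the outer part has $\rho<|t|\le4\rho$, and $D=y_+-y_-\ge2\rho\Delta$. Let $\xi=\operatorname{Re}\zeta$. In (12) choose $y_0=\max(\xi-D/2,\rho^2)$ if $\xi\le(y_-+y_+)/2$, and $y_0=\xi+D/2$ otherwise. In either case $(y-y_0)\,d\Sigma$ can be positive only at outer points with $|y-\xi|\ge D/2$ and $|y-y_0|\le2|y-\xi|$. Thus $1\le(4/D)\,8\rho\,\nu_{\rm out}$, and an instability requires

$$
\Delta\le16\,\nu_{\rm out}\le Cv/\rho^2. \tag{14}
$$

We now prove that $\Delta\ge cv$. Let $S$ be the sublattice of the stronger component: A if $j=1$ and B if $j=2$. By (13) and the Hellmann–Feynman formula, deleting $V$ on $S$ lowers $\lambda_l$ by at most $Cv/\rho^2$. By monotonicity, the same bound holds for any admissible change of $V$ on $S$.

Take a normalized packet $\psi$ in band $j$ whose $S$-component has constant Fourier transform on $|k|\le k_0=\min(1,c_1\rho P)$ and zero elsewhere. Then $Q=\sum_S|\psi|^4\ge ck_0$. For $W=\frac12P_j|\psi|^21_S$ and a small fixed $c_1$, Eqs. (3) and (9) give

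$$
P_j[\lambda_j(W)-a_j]-\tfrac12\|W\|^2\ge\frac{P_j^2Q}{8}-\frac{P_jk_0^2}{2\rho}\ge cP^2k_0\ge cPv .
$$

Replacing $V$ by $W$ on $S$ cannot increase $F$, so for large $\rho$

$$
\beta_j-a_j\ge cv. \tag{15}
$$

Put $N=\sum_SV^2$. Since $\beta_j-a_j=\operatorname{dist}(\beta_j,\sigma(H))$ and $P_j\phi_j^2\le V$,

$$
c^2v^2\le\|V\phi_j\|^2\le v\,(N/P_j+Cv/\rho^2).
$$

Hence $N\ge cPv$ for large $\rho$.

If the gap contains no second eigenvalue, then $\Delta=\beta_j-a_j$ and (15) suffices. Otherwise choose a median site $n_0\in S$, so that $n\le n_0$ and $n\ge n_0$ each carry at least half of $N$. Some nonzero combination of the eigenvectors at $\beta_j$ and $\beta_j-\Delta$ vanishes at $n_0$. Used as a trial vector, it shows that $H+V$ with the site $n_0$ removed has an eigenvalue $\mu\in[\beta_j-\Delta,\beta_j]$. The eigenvector $w$ can be taken real and supported on one side, say $n>n_0$.

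Let $V_R=V1_{n>n_0}$ and $G=(\mu-H)^{-1}$. Then $(\mu-H-V_R)w=-w(n_0+1)\delta_{n_0}$, with $w(n_0+1)\ne0$. Using $w(n_0)=0$, we obtain

$$
\langle V_Rw,GV_Rw\rangle=\langle w,V_Rw\rangle+w(n_0+1)^2\,G(n_0,n_0).
$$

The operator $H^2$ preserves the sublattices, so $G(n_0,n_0)=(\mu\pm\rho)\,(\mu^2-H^2)^{-1}(n_0,n_0)$, with the upper sign on A. Both factors are positive for $j=1$ and both are negative for $j=2$. Thus $G(n_0,n_0)>0$, and (2) yields $\lambda_j(V_R)\ge\beta_j-\Delta$.

Finally, delete $V$ on the sites of $S$ with $n\le n_0$. This lowers $\lambda_j$ by at most $\Delta$ and $\lambda_l$ by at most $Cv/\rho^2$, while it lowers $\frac12\|V\|^2$ by at least $N/4$. Maximality gives

$$
P_j\Delta+CPv/\rho^2\ge N/4\ge cPv .
$$

So $\Delta\ge cv$, which contradicts (14) for large $\rho$ and proves (IV).

These results concern the discrete model with equal self- and cross-phase modulation. The stability established is spectral, and we make no claim about nonlinear stability. We have not evaluated $\rho_0$ or the smallness thresholds in (III), and powers $P\ge g$ lie outside our construction.

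In conclusion, multi-gap vector solitons exist in every periodic array, for any number of occupied gaps and any division of a total power below the narrowest gap width. Up to half of that power they are free of symmetry-breaking instabilities. In binary arrays, inter-band exchange destabilizes weak, strongly unbalanced solitons whenever the explicit parameter (8) exceeds one. For every dispersion law with a sufficiently wide gap, the dimerized array has unstable fundamental solitons of arbitrarily low power, while those of the detuned array are spectrally stable at all power ratios, up to nearly half the gap width.

---

[1] A. A. Sukhorukov and Yu. S. Kivshar, Phys. Rev. Lett. **91**, 113902 (2003); arXiv:nlin/0302058.

[2] O. Cohen, T. Schwartz, J. W. Fleischer, M. Segev, and D. N. Christodoulides, Phys. Rev. Lett. **91**, 113901 (2003).

[3] A. Gubeskys, B. A. Malomed, and I. M. Merhasin, Phys. Rev. A **73**, 023607 (2006).

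[4] Y. V. Kartashov, V. A. Vysloukh, and L. Torner, Prog. Opt. **52**, 63 (2009), and references therein.

[5] D. E. Pelinovsky, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. E **70**, 036618 (2004).

[6] A. Pankov, Nonlinearity **19**, 27 (2006).

[7] B. Buffoni, M. J. Esteban, and E. Séré, Adv. Nonlinear Stud. **6**, 323 (2006).

[8] J. Mederski, Commun. Partial Differ. Equ. **41**, 1426 (2016).

[9] A. V. Gorbach and M. Johansson, Eur. Phys. J. D **29**, 77 (2004); D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 1 (2005).

[10] T. Gou and L. Jeanjean, Nonlinear Anal. **144**, 10 (2016), arXiv:1512.08952; N. V. Nguyen and Z.-Q. Wang, Discrete Contin. Dyn. Syst. **36**, 1005 (2016).

[11] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, Providence, 2000).

[12] J. B. Keller, J. Math. Phys. **2**, 262 (1961); J. Dolbeault, D. Gontier, F. Pizzichillo, and H. Van Den Bosch, Rev. Mat. Iberoam. **40**, 649 (2024).

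[13] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

[14] L. F. Mollenauer, J. P. Gordon, and F. Heismann, Opt. Lett. **20**, 2060 (1995).

[15] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[16] S. Cuccagna, D. Pelinovsky, and V. Vougalter, Commun. Pure Appl. Math. **58**, 1 (2005); D. E. Pelinovsky and J. Yang, Stud. Appl. Math. **115**, 109 (2005).
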